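\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\We}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\title[Injective hulls over enveloping algebras and their factors]{Injective hulls of simple modules over arbitrary finite dimensional complex Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

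\begin{document}
\begin{abstract}
Let $\g$ be any finite dimensional complex Lie superalgebra. We prove that all simple $U(\g)$-modules have locally Artinian injective hulls if and only if $\g_0$ is nilpotent or reductive and has index at least $\dim\g_0-2$. More generally, a factor algebra of $U(\g)$ has this property if and only if all its primitive factors have Krull dimension at most one.
\end{abstract}
\maketitle

\section{Introduction}

Over a commutative Noetherian ring, and more generally over a fully bounded one, a finitely generated module with simple essential socle has finite length. These theorems of Matlis and Jategaonkar led to the study of the following condition on a Noetherian ring $A$ (see \cite{Mu2} for a survey):
\begin{center}
$(\diamond)$\quad Every simple $A$-module has a locally Artinian injective hull.
\end{center}
A module is \emph{locally Artinian} when it is the sum of its Artinian submodules.

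For enveloping algebras the picture has been partial. Dahlberg \cite{Da} proved $(\diamond)$ for $U(\sltwo)$, while Musson \cite{Mu1} disproved it for all solvable Lie algebras that are not nilpotent. Stafford \cite{St} disproved it for the Weyl algebras $\We_n$, $n\geq2$, and gave related examples for $\sltwo\times\sltwo$. The work closest to ours is that of Hatipo\u{g}lu and Lomp \cite{HL}, who settled the case of nilpotent Lie superalgebras; their theorem was carried over to nilpotent Lie color algebras in \cite{Ha}. We remove the nilpotency hypothesis altogether. Below, $\ind(\g_0)$ is the least codimension of a coadjoint orbit.

\begin{thm}\label{main}
For any finite dimensional complex Lie superalgebra $\g=\g_0\oplus\g_1$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $U(\g)$ satisfies $(\diamond)$.
\item[(b)] $U(\g_0)$ satisfies $(\diamond)$.
\item[(c)] $\g_0$ is nilpotent or reductive, and $\ind(\g_0)\geq\dim(\g_0)-2$.
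\item[(d)] $\g_0$ is the direct product of an abelian Lie algebra and one of the following:
\begin{enumerate}
\item[(i)] $\sltwo$;
\item[(ii)] a nilpotent Lie algebra having an abelian ideal of codimension at most $1$;
\item[(iii)] the free nilpotent Lie algebra $\h_5$ of class $3$ on two generators;
\item[(iv)] the free nilpotent Lie algebra $\h_6$ of class $2$ on three generators.
\end{enumerate}
\end{enumerate}
\end{thm}

We deduce this from a theorem that decides $(\diamond)$ for every factor algebra of $U(\g)$, and in particular for every almost commutative complex algebra. Write $\We_1'=\CC[u^{\pm1}][\theta]$, where $[\theta,u]=u$, and write $U_\chi=U(\sltwo)/(\Omega-\chi)$, where $\Omega$ is the Casimir element and $\chi\in\CC$.

\begin{thm}\label{factors}
Let $\g$ be a finite dimensional complex Lie superalgebra, $S$ any factor algebra of $U(\g)$, and $A$ the image of $U(\g_0)$ in $S$. These conditions are equivalent:
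\begin{enumerate}
\item[(a)] $S$ satisfies $(\diamond)$.
\item[(b)] Every primitive factor of $S$ satisfies $(\diamond)$.
\item[(c)] Every primitive factor of $S$ has Krull dimension at most $1$.
\item[(d)] $A$ satisfies $(\diamond)$.
\item[(e)] Every primitive factor of $A$ is a full matrix algebra over $\CC$, $\We_1$, $\We_1'$ or some $U_\chi$.
\end{enumerate}
\end{thm}

Criteria in terms of Krull dimension were obtained for primitive Ore extensions of commutative rings by Sant'Ana and Vinciguerra \cite{SV}, building on \cite{CHL}, and by Brown, Carvalho and Matczuk \cite{BCM}.

There are five steps. Section 2 derives an obstruction to $(\diamond)$ from suitable pairs of commuting elements. Section 3 divides the prime factors of the enveloping algebra of a Lie algebra into three types, using a structure theorem of McConnell. Section 4 shows that the obstruction occurs in every primitive factor outside a short list. Section 5 passes from primitive factors to arbitrary ones, and Section 6 from $\g_0$ to $\g$. The last step needs care, because the tensor product of a simple module and a finite dimensional one can have infinite length \cite{St}. For this reason the obstruction is formulated so as to exclude more than $(\diamond)$.

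Modules are left modules, and neither modules nor ideals are assumed to be graded. We use the following known facts freely.
\begin{enumerate}
\item[(F1)] A simple module over a complex algebra of countable dimension has only scalar endomorphisms. Hence a tensor product of simple modules is simple over the tensor product of the algebras. Prime ideals in the enveloping algebra of a finite dimensional Lie algebra are intersections of primitive ideals \cite{Di}.
\item[(F2)] If $\ad x$ is locally finite and $x$ has an eigenvector in a simple module, then $x$ acts locally finitely on that module. The elements of a finite dimensional Lie algebra acting locally finitely on a simple module form a subalgebra, its \emph{Fernando--Kac subalgebra} \cite{Fe}.
\item[(F3)] Prime Noetherian rings of Krull dimension at most $1$ satisfy $(\diamond)$ \cite{CLP,Mu2}. The domains $\We_1$, $\We_1'$ and $U_\chi$ have Krull dimension $1$ and Gelfand--Kirillov (GK) dimension $2$ \cite{MR,Sm}.
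\end{enumerate}

\section{Algebras with enough commuting elements}

In this section $A$ is a Noetherian complex algebra of countable dimension, and $E(L)=E_A(L)$ is the injective hull of $L$.

Call a module $Y$ \emph{thin} if $\dim\Hom_A(X,Y)$ has a finite bound as $X$ runs through the submodules of $Y$. Call a module \emph{layered} if each finitely generated submodule has a finite filtration with thin factors. Both properties pass to submodules. A simple module $L$ is \emph{tame} if $E(L)/L'$ is layered for some nonzero submodule $L'$ of countable dimension, and \emph{wild} otherwise. Simple modules are thin by (F1). So if $A$ satisfies $(\diamond)$, all simple modules are tame.

As in the constructions of Musson and Stafford \cite{Mu2,St}, we obtain extensions by dividing a vector by a ring element. We do this for uncountably many elements at once.

\begin{prop}\label{criterion}
Let $a,z\in A$ commute, and let $I_0$ be a left ideal with $I_0a\subseteq I_0$. Assume that
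\begin{equation}\label{tied}
Iz\subseteq I\quad\text{for every $c\in\CC$ and every left ideal } I\supseteq I_0+A(a-c).
\end{equation}
Let $L$ be a simple module containing a vector $y$ such that $I_0y=0$ and $f(a,z)y\neq0$ for all nonzero polynomials $f$. Then $L$ is wild.
\end{prop}

\begin{proof}
Put $J_c=I_0+A(a-c)$. Suppose that $J_c$ kills an element $m$ of a module $Y$. By \eqref{tied}, applied to $\Ann(m)$, each assignment $m\mapsto z^im$ defines a homomorphism $Am\to Y$. In particular $J_c$ kills $\CC[z]m$. If $Y$ is thin, these maps are linearly dependent, so $g(z)m=0$ for some polynomial $g\neq0$. Descending along a filtration gives the same conclusion when $Y$ is layered.

Suppose that $E(L)/L'$ is layered, with $L'\supseteq L$ of countable dimension. Right multiplication by $a-c$ is injective on $A/I_0$ for all but countably many $c$. For each such $c$, injectivity of $E(L)$ gives $y_c\in E(L)$ with
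\[ I_0y_c=0,\qquad (a-c)y_c=y. \]
By the first paragraph, $g_c(z)y_c\in L'$ for some $g_c\neq0$. Uncountably many vectors of $L'$ satisfy a nontrivial finite relation $\sum_{c\in\Sigma}\alpha_cg_c(z)y_c=0$. Multiplication by $\prod_{c\in\Sigma}(a-c)$ gives
\[ \sum_{c\in\Sigma}\alpha_c\,g_c(z)\prod_{c'\in\Sigma\setminus\{c\}}(a-c')\;y=0. \]
The polynomial on the left is nonzero, as one sees by substituting for $a$ a value $c$ with $\alpha_c\neq0$. This contradicts the hypothesis on $y$.
\end{proof}

To verify \eqref{tied}, we use that a left ideal containing $a-c$ is stable under right multiplication by $a$, and hence under $\ad a$.

\begin{cor}\label{pair}
Let $h,w\in A$ commute, with $\ad h$ diagonalizable and $\ad w$ locally finite. If no nontrivial linear combination of $h$ and $w$ has an eigenvector in the simple module $L$, then $L$ is wild.
\end{cor}

\begin{proof}
Write $A=\bigoplus_{\lambda\in\CC^2}A^\lambda$ for the joint generalized eigenspaces of $(\ad h,\ad w)$. Choose $\mu\in\CC$ such that $\mu\lambda_1+\lambda_2$ separates the countably many $\lambda$ that occur. Put $a=\mu h+w$, $z=h$ and $I_0=0$. An $\ad a$-stable left ideal is the sum of its intersections with the $A^\lambda$, so it is $\ad h$-stable. Thus \eqref{tied} holds.

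It remains to see that $L$ is torsion-free over the polynomial ring in $h,w$. Otherwise some $y\neq 0$ has a nonzero prime annihilator. Since there are no eigenvectors, this ideal is generated by an irreducible polynomial $f$ of degree at least $2$. An irreducible plane curve preserved by a nonzero translation is a line. Hence the polynomials $f_\lambda=f(h-\lambda_1,w-\lambda_2)$ are pairwise coprime.

Every element of $A^\lambda y$ is killed by a power of $f_\lambda$, as one sees by triangularizing $\ad h$ and $\ad w$ on finite dimensional subspaces of $A^\lambda$. A vector killed by two coprime polynomials generates a finite dimensional $\CC[h,w]$-module, so it is zero. Therefore $L=\bigoplus_\lambda A^\lambda y$. The map acting on $A^\lambda y$ as $h-\lambda_1$ is $A$-linear, hence scalar. This makes $y$ an eigenvector of $h$, a contradiction.
\end{proof}

\begin{lem}\label{local}
Let $e\in A$ be regular and normal, and put $A_e=A[e^{-1}]$. Let $L$ be a simple $A_e$-module containing a vector $0\neq y\in eAy$. Then $L$ is simple over $A$. If it is wild over $A_e$, it is wild over $A$.
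\end{lem}

\begin{proof}
We have $Ay=eAy$, so $Ay$ is an $A_e$-module and $L=Ay$ is Noetherian over $A$. For an $A$-submodule $X$, the chain $X\subseteq e^{-1}X\subseteq\cdots$ stops. Thus $X=e^{-1}X$, and $X$ is $0$ or $L$.

The module $E_{A_e}(L)$ is an essential extension of $L$ over $A$, so it embeds in $E_A(L)$. Localization is exact and preserves countable dimension. To transfer tameness from $A$ to $A_e$, it therefore suffices to show that $Y_e$ is thin whenever $Y$ is finitely generated and thin.

Replacing $Y$ by $e^nY$ for large $n$, we may assume $Y\subseteq Y_e$. Let $X$ be an $A_e$-submodule of $Y_e$, and let $\varphi_1,\dots,\varphi_r:X\to Y_e$ be independent homomorphisms. The $A$-module $X'=Y\cap\bigcap_i\varphi_i^{-1}(Y)$ satisfies $X'_e=X$. Hence the restrictions $X'\to Y$ are independent, which bounds $r$.
\end{proof}

\section{Prime factors of enveloping algebras}

In Sections 3--5, $\g=\s\ltimes\rr$ is a finite dimensional complex \emph{Lie algebra} with radical $\rr$ and Levi factor $\s$. We use the same letters for elements of $\g$ and their images in factors of $U(\g)$.

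Let $A$ be a prime factor of $U(\g)$, let $R$ be the image of $U(\rr)$, and put
\[ R^\lambda=\{b\in R\mid [x,b]=\lambda(x)b\ \text{ for all }x\in\rr\},\qquad Z=\bigoplus_{\lambda\in\rr^*}R^\lambda. \]
Then $R$ is a domain and $Z$ is commutative \cite[3.3.4, 3.7.2, 4.3.5]. Each $R^\lambda$ is $\ad\g$-stable, since the weights that occur vanish on $[\g,\rr]$. A \emph{semi-invariant} of $A$ is a common eigenvector of $\ad\g$; it is normal and regular. We say that $A$ has
\begin{itemize}
\item \emph{type I} if $[\s,Z]\neq0$;
\item \emph{type II} if it is not of type I and has two independent semi-invariants of the same weight;
\item \emph{type III} otherwise.
\end{itemize}

\begin{lem}\label{types}
If $A$ has type I and $K$ is a nonzero ideal, there is a primitive ideal $P\not\supseteq K$ with $A/P$ of type I. If $A$ has type II, every simple module is killed by a semi-invariant; in particular $A$ is not primitive.
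\end{lem}

\begin{proof}
In the first case, use (F1) to choose $P$ containing neither $K$ nor $[\s,Z]$. In the second, let $b,b'$ be independent semi-invariants of equal weight. On a simple module, either $b$ is zero, or it is bijective and $b^{-1}b'$ is an endomorphism. In the latter case some $b'-cb$ acts as zero.
\end{proof}

Let $V$ be a finite dimensional space with an alternating form $\delta$. Let $G$ be a free abelian group of finite rank, with an embedding $g\mapsto\lambda_g$ into $V^*$. The algebra $\cA(V,\delta,G)$ is generated by $V$ and the group algebra $\CC G$, subject to
\[ [v,v']=\delta(v,v'),\qquad [v,g]=\lambda_g(v)g. \]
It equals $\bigoplus_{g\in G}U_\delta\, g$, where the subalgebra $U_\delta$ generated by $V$ is identified with $\Sym(V)$, as a vector space, by symmetrization. Its group of units is $\CC^*G$.

\begin{thm}[McConnell \cite{Mc}; see also {\cite[\S\S14.8--14.9]{MR}}]\label{mcconnell}
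Let $R$ be a prime factor of the enveloping algebra of a finite dimensional solvable complex Lie algebra. Its localization at the set of all semi-invariants is simple. If the center of this localization is $\CC$, the localization is isomorphic to some $\cA(V,\delta,G)$.
\end{thm}

These algebras are studied in detail in \cite{Mc}. We include a proof of the fact we need about their derivations.

\begin{lem}\label{outer}
If $\cA=\cA(V,\delta,G)$ has center $\CC$, its Lie algebra of outer derivations is abelian.
\end{lem}

\begin{proof}
The commutative algebra $H=\Sym(V)\otimes\CC G$ acts on $\cA$, with $V$ acting by commutators and $G$ by conjugation. A derivation $d$ determines a $1$-cocycle $v\mapsto d(v)$, $g\mapsto d(g)g^{-1}$. It is inner if the class of this cocycle in $\Ext^1_H(\CC,\cA)$ vanishes.

For $g\neq1$ some $\ad v$ is bijective on $U_\delta g$, so this summand contributes nothing to $\Ext^1$. On $U_\delta=\Sym(V)$ the augmentation ideal of $H$ acts locally nilpotently. Take a basis of $V$ and the logarithms of a basis of $G$ as parameters of the completion of $H$. They act as vector fields with constant coefficients. They span all such fields, since no nonzero element of $V$ is central. After a linear change, the parameters thus act as $\partial_1,\dots,\partial_n,0,\dots,0$, where $n=\dim V$. By the polynomial Poincar\'e lemma, every Koszul $1$-cocycle is cohomologous to one with constant values.

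Modulo inner derivations we may therefore assume that $d(V)\subseteq\CC$ and $d(g)\in\CC g$ for all $g$. Any two such derivations commute.
\end{proof}

\begin{prop}\label{split}
Suppose $A$ has type III. Then there are a semi-invariant $e\in R$ and a Lie homomorphism $\phi:\s\to R_e$ such that
\[ R_e=\cA(V,\delta,G)=:\cA,\qquad e\in G,\qquad A_e=\cA\otimes B. \]
Here $\cA$ is simple with center $\CC$, $B$ is a primitive factor of $U(\s)$, and $x\in\s$ corresponds to $\phi(x)\otimes1+1\otimes x$. Moreover, $A$ is primitive.
\end{prop}

\begin{proof}
As $[\s,Z]=0$, semi-invariants of $R$ are semi-invariants of $A$. If $b^{-1}b'\neq0$ is central in the localization of Theorem \ref{mcconnell}, then $b,b'$ are semi-invariants of equal weight, so they are proportional. The localization is therefore some $\cA(V,\delta,G)$. Being finitely generated, it equals $R_e$ for a single $e$, which we scale so that $e\in G$. The same argument shows that $A_e$ has center $\CC$.

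Since $\s=[\s,\s]$, Lemma \ref{outer} shows that $\s$ acts on $\cA$ by inner derivations. By Whitehead's lemma the resulting map $\s\to\cA/\CC$ lifts to a Lie homomorphism $\phi$. Now $x\mapsto x-\phi(x)$ is a Lie homomorphism into the centralizer of $\cA$. Let $B$ be the algebra generated by its image. Then $A_e=\cA\otimes B$, because $\cA$ is central simple. So $B$ is a prime factor of $U(\s)$ with center $\CC$, and such a factor is primitive \cite[\S8.5]{Di}.

Finally, tensor a simple quotient of $\cA/\cA(e-1)$ with a faithful simple $B$-module. The result is a faithful simple $A_e$-module, which is simple over $A$ by Lemma \ref{local}.
\end{proof}

\section{Primitive factors of enveloping algebras}

For a nonzero additive submonoid $\Gamma$ of $\mathbb N$, let $T_\Gamma\subseteq\We_1'$ be the subalgebra generated by $\theta$ and the $u^j$ with $j\in\Gamma$. The aim of this section is the following result.

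\begin{thm}\label{primitive}
Let $A$ be a primitive factor of $U(\g)$ whose faithful simple modules are all tame. Then:
\begin{enumerate}
\item $A$ has type III and is a full matrix algebra over $\CC$, $\We_1$, $\We_1'$, some $U_\chi$ or some $T_\Gamma$;
\item $F\otimes L$ has finite length for every simple $A$-module $L$ and finite dimensional $\g$-module $F$.
\end{enumerate}
\end{thm}

\begin{prop}\label{typeI}
A primitive factor $A$ of type I has a faithful wild simple module.
\end{prop}

\begin{proof}
Fix a principal $\sltwo$-triple $(x_+,h,x_-)$ in $\s$. Some $R^\lambda$ contains an $\s$-highest weight vector $v$ with $[h,v]=mv$ and $m>0$. Replacing $v$ by $v^2$, we may assume $m$ is even. The simple $\s$-module $X\subseteq Z$ generated by $v$ is an abelian ideal of the finite dimensional Lie subalgebra $\g+X$ of $A$. Put
\[ v_1=[x_-,v],\qquad w=(\ad x_-)^{m/2}v, \]
so that $[x_+,v_1]=mv$ and $[h,w]=0$. We shall twist modules by automorphisms of $A$, which preserves simplicity and faithfulness.

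\emph{Step 1: there is a faithful simple module on which $X$ does not act locally finitely.}
Take a faithful simple module $L$, and suppose that $X$ acts locally finitely. Let $y$ be a common eigenvector, of weight $\xi\in X^*$. Then $\xi\neq0$, since $\Ann_L(X)$ is a proper submodule. The conjugates of $v$ under the group generated by $\exp(\ad x)$, with $x\in\s$ nilpotent, span $X$. After twisting we may thus assume $\xi(v)\neq0$.

The derivation $\ad v$ is locally nilpotent, so $v-\xi(v)$ is locally nilpotent on $L$. Hence $v$ is bijective on $L$ and regular in $A$, its powers form an Ore set, and $L$ is a faithful $A[v^{-1}]$-module. Put $t=v_1v^{-1}/m$. Then $[x_+,t]=1$, and both $\ad x_+$ and $\ad t$ are locally nilpotent on $A[v^{-1}]$. Consequently $A[v^{-1}]=\We_1\otimes A''$, where $\We_1=\CC\langle x_+,t\rangle$ and $A''$ is its centralizer \cite[\S4.7]{Di}. Note that $v\in A''$.

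Twist $L$ by the automorphism $t\mapsto x_+$, $x_+\mapsto-t$ fixing $A''$. On the new module $v-\xi(v)$ is still locally nilpotent. Every $A$-submodule is therefore stable under $v^{-1}$, and the module is faithful and simple over $A$. On it, $v_1$ acts as $mvx_+$ acts on $L$. If this operator were locally finite, then $x_+$ would be locally finite on $L$. As $y$ is an eigenvector of $t$, the space $\CC[x_+]y$ would be a nonzero finite dimensional $\We_1$-module, which is impossible.

\emph{Step 2.} Take $L$ as in Step 1, with Fernando--Kac subalgebra $\f\subseteq\g+X$. After twisting, $v\notin\f$. The vector $\exp(c\ad x_+)w$ is polynomial in $c$, with leading coefficient a nonzero multiple of $v$. So it lies outside $\f$ for some $c$. This automorphism fixes $v$, and after another twist we have $v,w\notin\f$.

Suppose both planes $\langle h,w\rangle$ and $\langle h+v,w\rangle$ meet $\f$ nontrivially. Then $\f$ contains elements $h+\beta w$ and $h+v+\beta'w$, whose bracket is $mv$, a contradiction. The two planes are conjugate under $\exp(-\frac1m\ad v)$, so Corollary \ref{pair} applies to one of them.
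\end{proof}

Now let $A$ have type III, with the notation of Proposition \ref{split}. In $\bigcap_g\ker\lambda_g$ choose a complement to the radical of the restriction of $\delta$. This complement generates a Weyl algebra $\We_p$, $p\geq0$. Replacing $V$ by the orthogonal of the complement, we obtain
\[ \cA=\cA_0\otimes\We_p,\qquad \cA_0=\cA(V,\delta,G),\qquad W:=\bigcap_g\ker\lambda_g\ \text{ is isotropic}. \]
The algebra $\cA_0$ is again simple with center $\CC$. Put $D=\We_p\otimes B$, so that $A_e=\cA_0\otimes D$.

\begin{prop}\label{solv}
If $\cA_0$ is neither $\CC$ nor $\We_1'$, then $A$ has a faithful wild simple module.
\end{prop}

\begin{proof}
The subalgebra $C=\Sym(W)\otimes\CC G$ is commutative. Fix a basis $u_1,\dots,u_m$ of $G$ and a basis of $W$, and call their members \emph{coordinates}. To a coordinate $t$ attach $\tau_t\in V^*$, namely $\lambda_t$ if $t\in G$, and $\delta(-,t)$ if $t\in W$. Each $\tau_t$ is nonzero and vanishes on $W$.

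Let $\partial_t$ be the locally nilpotent derivation of $A_e$ that equals $\tau_t$ on $V$ and kills $G$ and $D$. We have $[b,t]=\partial_t(b)$ for $t\in W$, and $t^{-1}bt=\exp(\partial_t)(b)$ for $t\in G$. Thus, for every left ideal $I$ of $A_e$,
\begin{equation}\label{stable}
It\subseteq I\iff\partial_t(I)\subseteq I.
\end{equation}

We first construct modules. Let $\mathcal T$ be a set of coordinates, and let $q\in V\setminus W$ commute with $\mathcal T$. Choose $n$ with $e^nq\in eA$. The subalgebra $C[q]$ acts on $C/(t-1:t\in\mathcal T)$, with $q-e^{-n}$ acting as the derivation $\ad q$. Since $\cA_0$ is a free right $C[q]$-module, the induced cyclic $\cA_0$-module is nonzero. Tensor a simple quotient of it with a faithful simple $D$-module. This gives a faithful simple $A_e$-module $L(\mathcal T,q)$ and a vector $y\neq0$ with
\[ ty=y\quad(t\in\mathcal T),\qquad (q-e^{-n})y=0. \]
The annihilator of $y$ in $C$ is $\ad q$-stable. Also $y=e^nqy\in eAy$. By Lemma \ref{local} it is enough to make $L(\mathcal T,q)$ wild over $A_e$.

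\emph{Case 1: the $\tau_t$ are linearly dependent.} Take a minimal relation $\sum_{j=0}^kc_j\tau_{t_j}=0$; then $k\geq1$. Not all $t_j$ lie in $W$, since otherwise $\sum c_jt_j$ would be central. If all lie in $G$, their coefficients cannot all have rational ratios, since $G$ embeds in $V^*$. We may therefore order them so that $t_1\in G$ and either $t_0\in W$, or $t_0\in G$ and $c_1/c_0\notin\mathbb Q$.

Put $\mathcal T=\{t_2,\dots,t_k\}$, and choose $q$ with $\tau_{t_1}(q)=1$ and $\tau_t(q)=0$ for $t\in\mathcal T$. Set
\[ I_0=\sum_{t\in\mathcal T}A_e(t-1),\qquad a=t_1,\qquad z=t_0. \]
Condition \eqref{tied} follows from \eqref{stable} and the relation. With $\gamma=-c_1/c_0$, the derivation $\ad q$ acts on $\CC[t_0,t_1^{\pm1}]$ or $\CC[t_0^{\pm1},t_1^{\pm1}]$, respectively, by $t_1\mapsto t_1$ and $t_0\mapsto\gamma$ or $t_0\mapsto\gamma t_0$. It is locally finite and all its eigenvectors are units, so it preserves no nonzero proper ideal. Thus no nonzero polynomial in $a,z$ kills $y$, and Proposition \ref{criterion} applies.

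\emph{Case 2: the $\tau_t$ are linearly independent.} The $\lambda_{u_i}$ already span the annihilator of $W$ in $V^*$. Hence $W=0$, and $V$ has a basis $p_1,\dots,p_m$ dual to the $\lambda_{u_i}$. By hypothesis $m\geq2$. Take
\[ \mathcal T=\{u_1,u_3,\dots,u_m\},\qquad q=p_2,\qquad I_0=\sum_{j\geq3}A_e(u_j-1). \]
By \eqref{stable}, the annihilator of $y$ in $\CC[p_1,u_2^{\pm1}]$ is stable under $\partial_{u_1}=\partial/\partial p_1$. If nonzero, it would meet $\CC[u_2^{\pm1}]$ in a nonzero $\ad p_2$-stable ideal, and so contain $1$. It is therefore zero.

The Jordan decomposition of $\ad p_1$ is $\sigma+\sum_{j\geq2}c_j\partial_{u_j}$. Here $c_j=\delta(p_1,p_j)$, and $\sigma$ is the diagonalizable derivation that records the exponent of $u_1$. Every left ideal $I\supseteq I_0$ is stable under $\partial_{u_j}$ for $j\geq3$.

If $c_2\neq0$, take $a=p_1$ and $z=u_2$. When $a-c\in I$, the ideal $I$ is stable under the nilpotent part of $\ad p_1$, hence under $\partial_{u_2}$. If $c_2=0$, take $a=p_1+u_2$ and $z=p_1$. The semisimple part of $\ad a$ is still $\sigma$, so $a-c\in I$ implies stability under $\sigma$, hence under $\ad p_1$. Either way \eqref{tied} holds, and Proposition \ref{criterion} applies.
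\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
(1) By Lemma \ref{types} and Propositions \ref{typeI} and \ref{solv}, $A$ has type III, and either $\cA_0=\CC$ or $\cA_0=\We_1'$ with $G=\langle u\rangle$. By Duflo's theorem \cite{Du}, $B$ has a faithful simple highest weight module $M$. It is a tensor product of modules over the simple ideals of $\s$. Let $\s'$ be the sum of the ideals whose factor is infinite dimensional.

The Fernando--Kac subalgebra $\mathfrak p\subseteq\s'$ of $M$ is parabolic and contains no nonzero ideal of $\s'$. A maximal torus of the adjoint group thus acts faithfully on the variety of conjugates of $\mathfrak p$. A faithful torus action on an irreducible variety has trivial generic stabilizer. Hence some Cartan subalgebra $\h'$ of $\s'$ satisfies $\h'\cap\mathfrak p=0$.

Consider the faithful simple $A_e$-module
\[ M_0\otimes\CC[x_1,\dots,x_p]\exp(x_1+\dots+x_p)\otimes M, \]
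where $M_0$ is $\CC$ or $\We_1'/\We_1'(u-1)$. It is simple over $A$ by Lemma \ref{local}. Let $\mathfrak a\subseteq A_e$ be spanned by $1\otimes\h'$, the operators $x_i\,\partial/\partial x_i$, and also $\theta$ if $\cA_0=\We_1'$. Its elements commute and are $\ad$-diagonalizable.

No nonzero element of $\mathfrak a$ has an eigenvector in our module. Indeed, this holds in each tensor factor. Moreover, if $b\otimes1+1\otimes b'$ has an eigenvector, then $b$ and $b'$ preserve the smallest subspaces whose tensor product contains it, and so have eigenvectors. Corollary \ref{pair} and Lemma \ref{local} now force $\dim\mathfrak a\leq1$. This leaves two possibilities:
\begin{itemize}
\item $\cA=\CC$, $\s'=\sltwo$ and $B=M_n(\CC)\otimes U_\chi$;
\item $B=M_n(\CC)$ and $\cA$ is $\CC$, $\We_1$ or $\We_1'$.
\end{itemize}

If $e=1$, then $R=\cA$ and we are done. Otherwise $\cA=\We_1'$ and $e=u^k$ with $k\neq0$. The centralizer of $e$ in $\cA$ is $\CC[u^{\pm1}]$. It contains $\phi(\s)$, so $\phi=0$ and $A=R\otimes B$. Since $e$ is a semi-invariant, the image of $\rr$ lies in $\CC\theta+\CC[u^{\pm1}]$. It contains some $\theta'\in\theta+\CC[u^{\pm1}]$, as $R$ is not commutative. Thus $R=C[\theta']$ for an $\ad\theta'$-stable subalgebra $C$ of $\CC[u^{\pm1}]$ containing $e$. Such a subalgebra is spanned by the $u^j$ with $j$ in a nonzero submonoid $\Gamma$ of $\mathbb Z$. If $\Gamma$ is a group, then $R=R_e=\We_1'$. If not, a change of sign gives $\Gamma\subseteq\mathbb N$ and $R\simeq T_\Gamma$.

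(2) In all cases $A=R\otimes B$ and $\phi(\s)\subseteq R$, and one tensor factor is a full matrix algebra over $\CC$. Hence $L=L_1\otimes L_2$, with $L_1$ simple over $R$ and $L_2$ simple over $B$. We may assume that $F$ is simple and, after twisting by a character of $\g$, that $\rr F=0$. Then $U(\g)$ acts on $F\otimes L=L_1\otimes(F\otimes L_2)$ through a surjection onto $R\otimes U(\s)$. So it suffices to show that $F\otimes L_2$ has finite length over $\s$.

This is clear if $L_2$ is finite dimensional. Otherwise $F\otimes L_2$ is finitely generated of GK dimension at most $1$ over $U(\s')=U(\sltwo)$. By Kostant's theorem \cite{Ko} it is killed by a nonzero polynomial in $\Omega$. It therefore has a finite filtration by finitely generated torsion modules over algebras $U_{\chi'}$, and these have finite length by (F3).
\end{proof}

The algebras $T_\Gamma$ are excluded by the argument that Musson used for $\Gamma=\mathbb N$ \cite{Mu1,Mu2}.

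\begin{lem}\label{musson}
The algebra $M_n(T_\Gamma)$ has a faithful simple module whose injective hull is not locally Artinian.
\end{lem}

\begin{proof}
By Morita equivalence we may take $n=1$. The module $L=\We_1'/\We_1'(u-1)=\CC[\theta]v$ is faithful. It is simple over $T_\Gamma$, because $u^kf(\theta)v=f(\theta-k)v$. Choose $y\in E(L)$ with $\theta y=v$. For $k\in\Gamma$ we have $(\theta-k)u^ky=v\notin(\theta-k)L$. Thus $u^ky+L$ is a nonzero $\theta$-eigenvector of eigenvalue $k$. The spans of these vectors for $k\geq j$, $j=0,1,\dots$, form a nonterminating descending chain of submodules of $T_\Gamma y/L$.
\end{proof}

\section{Arbitrary factors of enveloping algebras}

We can now treat Lie algebras. The last step of the following proof is the reduction modulo normal elements used in \cite[Section 2]{HL}.

\begin{thm}\label{lie}
A factor algebra $A$ of $U(\g)$ satisfies $(\diamond)$ if and only if each primitive factor is a full matrix algebra over $\CC$, $\We_1$, $\We_1'$ or some $U_\chi$. In that case $A$ has no prime factor of type I, and $F\otimes M$ has finite length whenever $F$ is a finite dimensional $\g$-module and $M$ is an $A$-module of finite length.
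\end{thm}

\begin{proof}
Property $(\diamond)$ passes to factors, so necessity follows from Theorem \ref{primitive} and Lemma \ref{musson}. Assume conversely that the primitive factors are as listed. They satisfy $(\diamond)$ by (F3), so the last sentence of the theorem follows from Theorem \ref{primitive} and Lemma \ref{types}.

By Noetherian induction we may assume that every proper factor of $A$ satisfies $(\diamond)$. Let $M$ be a finitely generated essential extension of a simple module $L$. Then every unfaithful submodule of $M$ has finite length.

Suppose $J'J=0$ for nonzero ideals $J',J$. Both $JM$ and $\Ann_M(J)$ have finite length. Choose a finite dimensional $\ad\g$-stable subspace $F$ with $J=AF$. The map
\[ M\longrightarrow\Hom_\CC(F,JM)=F^*\otimes JM,\qquad m\longmapsto(f\mapsto fm), \]
is $\g$-linear, has kernel $\Ann_M(J)$, and has a target of finite length. So $M$ has finite length.

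Suppose now that $A$ is prime. If it has type III, it is primitive and satisfies $(\diamond)$. Otherwise it has type II, and some semi-invariant $b$ kills $L$. For large $n$ the submodules $b^nM$ and $\Ann_M(b^n)$ intersect trivially, by Fitting's argument. The second contains $L$, so $b^nM=0$. Thus $M$ is unfaithful and has finite length.
\end{proof}

\section{Lie superalgebras and their even parts}

Let $\g$, $S$ and $A$ be as in Theorem \ref{factors}, and put $U=U(\g_0)$. The algebra $S$ is a finitely generated $U$-module on each side, and $\ad\g_0$ acts locally finitely on it. Hence every $S$-$U$-bimodule subquotient $N$ of $S$ has a finite dimensional $\ad\g_0$-stable subspace $F$ with $N=UF=FU$. For each $U$-module $X$ there are $U$-linear maps
\begin{equation}\label{maps}
F\otimes X\twoheadrightarrow N\otimes_UX,\qquad \Hom_U(N,X)\hookrightarrow F^*\otimes X.
\end{equation}

A nonzero such $N$ is a \emph{bond} if it is a torsion-free module over a prime factor $\bar S$ of $S$ on the left and over a prime factor $\bar A=U/Q$ on the right. We then call $Q$ \emph{visible}. Every bimodule subquotient of $S$ has a finite filtration by bonds \cite[Chapter 8]{GW}. The product of their right annihilators kills the bimodule, which gives:
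\begin{itemize}
\item[$(*)$] If a prime ideal $P$ contains the right annihilator $J$ of a bimodule subquotient of $S$, then $J\subseteq Q\subseteq P$ for some visible $Q$.
\end{itemize}
A bond embeds in a free right $\bar A$-module. Its \emph{trace ideal} $K=\sum\varphi(N)$, where $\varphi$ runs through the right module maps $N\to\bar A$, is therefore nonzero. Note that $NJ\subseteq NJ'$ implies $KJ\subseteq KJ'$.

\begin{lem}\label{lying}
Suppose there is no visible primitive ideal $P$ with $U/P$ of type I. Then every simple $A$-module has a twist by a character of $\g_0$ that is killed by a visible primitive ideal.
\end{lem}

\begin{proof}
By $(*)$, some visible ideal kills the given module. Choose $Q$ maximal among the visible ideals killing some twist $L$ of it. Let $N,\bar A,K$ be as above. It suffices to show that $\bar A$ has type III.

If $\bar A$ has type I, choose $P\not\supseteq K$ as in Lemma \ref{types}. The right annihilator $J$ of $N/NP$ in $\bar A$ satisfies $KJ\subseteq P\subseteq J$, so $J=P$. By $(*)$ the preimage of $P$ is visible, contrary to the hypothesis.

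If $\bar A$ has type II, then $P=\Ann_{\bar A}(L)$ contains a semi-invariant $b$. Let $J$ be the right annihilator of $N/Nb$ in $\bar A$. Then $b\in J$ and $KJ\subseteq Kb$. The ring
\[ O=\{x\in\bar A[b^{-1}]\mid Kx\subseteq K\} \]
contains $\bar A$ and $Jb^{-1}$. Left multiplication by a regular element of $K$ embeds $O$ in $\bar A$ as a right module. So $O$ is finitely generated, and $O\subseteq\bar Ab^{-n}$ for some $n$. From $(Jb^{-1})^{n+1}\subseteq\bar Ab^{-n}$ we obtain
\[ J\,(b^{-1}Jb)\cdots(b^{-n}Jb^n)\subseteq\bar Ab\subseteq P. \]
Thus $J\subseteq b^iPb^{-i}$ for some $i$. Conjugation by $b$ translates $\g_0$ by a character, so $b^iPb^{-i}$ is the annihilator of a twist of $L$. Since $J\neq0$, statement $(*)$ contradicts the maximality of $Q$.
\end{proof}

\begin{lem}\label{transfer}
Let $N$ be a bond with $\bar A$ primitive, and let $L$ be a faithful simple $\bar A$-module. There are a faithful simple $\bar S$-module $T$ and an embedding
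\begin{equation}\label{embed}
E_{\bar A}(L)\hookrightarrow\Hom_{\bar S}(N,E_{\bar S}(T)).
\end{equation}
If $\bar S$ satisfies $(\diamond)$, then $L$ is tame.
\end{lem}

\begin{proof}
Put $E=E_{\bar A}(L)$. As $KL\neq0$, the image of $N\otimes_UL$ in $N\otimes_UE$ is nonzero. It is finitely generated, so it has a simple quotient $T$. Extend the quotient map to $N\otimes_UE\to E_{\bar S}(T)$. The adjoint map embeds $L$ in $\Hom_{\bar S}(N,T)$, and is therefore injective on $E$. This gives \eqref{embed}.

Suppose $J=\Ann_{\bar S}(T)\neq0$, and let $c\in J$ be regular. The right module $cN\simeq N$ is essential in $N$, so $N/JN$ is torsion on the right. Being finitely generated on the left, it is killed by a nonzero ideal of $\bar A$. That ideal kills $\Hom_{\bar S}(N,T)\supseteq L$, a contradiction. So $T$ is faithful.

Next we show that $Y=\Hom_{\bar S}(N,T')$ is thin for every simple $\bar S$-module $T'$. For $X\subseteq Y$ we have
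\[ \Hom_U(X,Y)=\Hom_{\bar S}(N\otimes_UX,T'). \]
By (F1), $r$ independent elements of this space give a surjection $N\otimes_UX\to(T')^r$. By \eqref{maps}, $(T')^r$ is then a $U$-subquotient of $F\otimes F^*\otimes T'$. The latter module has the same GK dimension as the finitely generated $U$-module $T'$, and $(\dim F)^2$ times its multiplicity. Hence $r\leq(\dim F)^2$.

Finally, $L'=E\cap\Hom_{\bar S}(N,T)$ is nonzero and has countable dimension, and $E/L'$ embeds in $\Hom_{\bar S}(N,E_{\bar S}(T)/T)$. If $\bar S$ satisfies $(\diamond)$, each finitely generated submodule of the latter lies in $\Hom_{\bar S}(N,M)$ for some $M$ of finite length. A composition series of $M$ gives a filtration with thin factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
The equivalence $(d)\Leftrightarrow(e)$ is Theorem \ref{lie}. The implication $(a)\Rightarrow(b)$ is clear, and $(c)\Rightarrow(b)$ is (F3). For the rest, choose $F_0$ for the bimodule $S$ as in \eqref{maps}. A simple $S$-module $T$ has a simple $A$-module quotient $L$, and therefore
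\begin{equation}\label{coind}
T\hookrightarrow\Hom_A(S,L)\hookrightarrow F_0^*\otimes L.
\end{equation}

$(d)\Rightarrow(a)$. The injective $S$-module $\Hom_A(S,E_A(L))$ contains $T$ and embeds in $F_0^*\otimes E_A(L)$. By Theorem \ref{lie} it is locally of finite length over $U$, and hence over $S$.

$(d)\Rightarrow(c)$. By \eqref{coind} and Theorem \ref{lie}, $T$ has finite length over $A$. In the image of $A$ in $S/\Ann(T)$, a product of primitive ideals is therefore zero. By (e) this image has Krull dimension at most $1$. The same then holds for $S/\Ann(T)$, which is a finitely generated module over it.

$(b)\Rightarrow(e)$. By Lemma \ref{transfer}, Theorem \ref{primitive} applies to $U/P$ for every visible primitive ideal $P$. In particular none of these factors has type I. Lemma \ref{lying} and Theorem \ref{primitive}(2) then show that $F\otimes L$ has finite length for all simple $A$-modules $L$ and all finite dimensional $F$. By \eqref{coind}, $F\otimes T$ has finite length over $U$ for every simple $S$-module $T$ as well.

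Return to a visible primitive ideal $P$. By (b) and \eqref{maps}, the right side of \eqref{embed} is now locally Artinian over $U$. So all faithful simple $U/P$-modules have locally Artinian injective hulls, and Lemma \ref{musson} excludes $M_n(T_\Gamma)$. Thus $U/P$ is one of the algebras in (e). By Lemma \ref{lying}, every primitive factor of $A$ is isomorphic to a primitive factor of such an algebra, and so is again on the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{factors} gives $(a)\Leftrightarrow(b)$. For nilpotent $\g_0$, the equivalence of (b), (c) and (d) is \cite[Theorem 1.1]{HL}. For reductive $\g_0$, the difference $\dim\g_0-\ind\g_0$ is the number of roots. So when $\g_0$ is not nilpotent, (c) and (d) both say that $\g_0$ is the product of $\sltwo$ and an abelian Lie algebra. The primitive factors of $U(\g_0)$ are then the $M_n(\CC)$ and the $U_\chi$, and (b) follows from Theorem \ref{lie}.

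Conversely, assume (b), and let $\g_0=\s\ltimes\rr$ be non-nilpotent. Put $\n=[\g_0,\rr]$, a nilpotent ideal. If $[\s,\rr]\neq0$, then $\s$ acts nontrivially on $\n$, hence on $\n/[\n,\n]$. On this quotient the actions of $\s$ and $\rr$ commute. Lie's theorem gives an $\rr$-eigenvector in it that is not killed by $\s$. Thus $U(\g_0/[\n,\n])$ has type I, contrary to Theorem \ref{lie}.

Hence $\g_0=\s\times\rr$. A solvable non-nilpotent Lie algebra maps onto the non-abelian one of dimension two (see \cite{Mu2}), whose enveloping algebra is $T_{\mathbb N}$. So $\rr$ is nilpotent, and $\s\neq0$. By Theorem \ref{lie}, all primitive factors of $U(\g_0)$ have GK dimension at most $2$. The factors of $U(\s)$ by minimal primitive ideals have GK dimension $\dim\s-\operatorname{rank}\s$, so $\s=\sltwo$. If $\rr$ were not abelian, $U(\rr)$ would have a factor $\We_p$ with $p\geq1$. Then $U_\chi\otimes\We_p$ would be a primitive factor of GK dimension at least $4$. So $\rr$ is abelian.
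\end{proof}

\section{Examples}

By Kac's classification \cite{Ka}, the even part of a finite dimensional \textbf{simple Lie superalgebra} has a Levi factor of rank at least $2$, with three exceptions. Hence those whose enveloping algebra satisfies $(\diamond)$ are exactly
\[ \sltwo,\qquad \mathfrak{osp}(1|2),\qquad \mathfrak{sl}(2|1). \]
Likewise, for $m\geq n\geq1$, the algebra $U(\mathfrak{gl}(m|n))$ satisfies $(\diamond)$ exactly when $n=1$ and $m\leq2$, and $U(\mathfrak q(n))$ does so exactly when $n\leq2$.

Corollary \ref{pair} gives a short proof of Stafford's result for the \textbf{Weyl algebra} $\We_2$, with a holonomic socle. Apply it to $x\partial_x$ and $y\partial_y$ acting on $\CC[x,y]\exp(x+y)$. After a twist, it shows that even the polynomial module $\CC[x,y]$ has a finitely generated essential extension of infinite length.

It is noted in \cite{HL} that the behaviour of $(\diamond)$ under \textbf{polynomial extensions} is unknown in general. If $S$ is any factor of $U(\g)$, then $S[x_1,\dots,x_n]$ is a factor of $U(\g\times\CC^n)$, and by (F1) it has the same primitive factors as $S$. By Theorem \ref{factors}, it satisfies $(\diamond)$ exactly when $S$ does.

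\begin{thebibliography}{99}
\bibitem{BCM} K. Brown, P. A. A. B. Carvalho and J. Matczuk, \emph{Simple modules and their essential extensions for skew polynomial rings}, arXiv:1705.06596.
\bibitem{CHL} P. A. A. B. Carvalho, C. Hatipo\u{g}lu and C. Lomp, \emph{Injective hulls of simple modules over differential operator rings}, Comm. Algebra 43 (2015), 4221--4230.
\bibitem{CLP} P. A. A. B. Carvalho, C. Lomp and D. Pusat-Yilmaz, \emph{Injective modules over down-up algebras}, Glasg. Math. J. 52A (2010), 53--59.
\bibitem{Da} R. P. Dahlberg, \emph{Injective hulls of simple $\mathrm{sl}(2,\CC)$ modules are locally Artinian}, Proc. Amer. Math. Soc. 107 (1989), 35--37.
\bibitem{Di} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.
\bibitem{Du} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. 105 (1977), 107--120.
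\bibitem{Fe} S. L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.
\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge Univ. Press, 2004.
\bibitem{Ha} C. Hatipo\u{g}lu, \emph{Injective hulls of simple modules over nilpotent Lie color algebras}, arXiv:1411.1512.
\bibitem{HL} C. Hatipo\u{g}lu and C. Lomp, \emph{Injective hulls of simple modules over finite dimensional nilpotent complex Lie superalgebras}, J. Algebra 361 (2012), 79--91.
\bibitem{Ka} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.
\bibitem{Ko} B. Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. 20 (1975), 257--285.
\bibitem{Mc} J. C. McConnell, \emph{Representations of solvable Lie algebras. II. Twisted group rings}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 157--178; \emph{IV. An elementary proof of the $(U/P)_E$-structure theorem}, Proc. Amer. Math. Soc. 64 (1977), 8--12.
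\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.
\bibitem{Mu1} I. M. Musson, \emph{Some examples of modules over Noetherian rings}, Glasg. Math. J. 23 (1982), 9--13.
\bibitem{Mu2} I. M. Musson, \emph{Finitely generated, non-artinian monolithic modules}, arXiv:1104.1366.
\bibitem{SV} A. Sant'Ana and R. Vinciguerra, \emph{On cyclic essential extensions of simple modules over differential operator rings}, arXiv:1704.04970.
\bibitem{Sm} S. P. Smith, \emph{Krull dimension of the enveloping algebra of $\mathrm{sl}(2,\CC)$}, J. Algebra 71 (1981), 189--194.
\bibitem{St} J. T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. 79 (1985), 619--638.
\end{thebibliography}
\end{document}
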